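# On a transcendental density for forbidden subposets of the Boolean lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite family $\mathcal P$ of posets, let $\pi(\mathcal P)$ be the limiting size of a largest $\mathcal P$-free family in the $n$-dimensional Boolean lattice, divided by $\binom n{\lfloor n/2\rfloor}$. We prove that $\pi(\mathcal P)$ can be transcendental. For every large $K$ we give a finite family with
$$\pi(\mathcal P)=2K+2+\frac{29}{135}\prod_{i\ge1}(1-4^{-i}).$$
The main step is a sharp bound for diamond-free families: Tompkins's construction over $\mathbb F_4$ is asymptotically optimal among three-layer families that fit inside it on subcubes of one fixed dimension.

*Keywords:* forbidden subposets, diamond-free, Lubell function, Turán density.

## 1. Introduction and Background

A family $\mathcal F\subseteq 2^{[n]}$ *contains* a poset $P$ if there is an order-preserving injection of $P$ into $(\mathcal F,\subseteq)$. For a family $\mathcal P$ of posets, $\operatorname{La}(n,\mathcal P)$ is the largest size of an $\mathcal F$ that contains no member of $\mathcal P$. When the limit exists, we put $\pi(\mathcal P)=\lim \operatorname{La}(n,\mathcal P)/\binom n{\lfloor n/2\rfloor}$.

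In the classical cases, among them chains and Bukh's theorem on trees [3], a union of middle layers is asymptotically optimal. Griggs and Lu [7] conjectured that $\pi(P)$ is an integer for every poset $P$. Ellis, Ivan and Leader [5] showed, using linear algebra, that the middle layers need not be optimal.

The central example is the *diamond*, $A\subset B,C\subset D$. Its density was bounded above by $25/11$ by Griggs, Li and Lu [6], by $2.25$ by Kramer, Martin and Young [9], and by $(3+\sqrt2)/2$ by Grósz, Methuku and Tompkins [8]. For families in three layers, Balogh, Hu, Lidický and Liu [2] obtained $2.15121$.

Tompkins recently showed that the answer exceeds $2$. Let $M$ be a matrix over $\mathbb F_4$ with $k$ rows, whose columns are indexed by the ground set. Let $\mathcal T(M)$ consist of the $(k-1)$-sets of rank $k-1$, the $k$-sets of rank less than $k$, and the $(k+1)$-sets of rank other than $k-1$. Put
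$$\gamma=\frac{29}{135}\prod_{i\ge1}(1-4^{-i})\approx 0.147908,\qquad \tau=2+\gamma .$$

**Theorem 1 (Tompkins [14]).** *Every $\mathcal T(M)$ is diamond-free. For $k=\lfloor n/2\rfloor$, some $M$ has $|\mathcal T(M)|\ge(\tau-o(1))\binom nk$.*

So the diamond has no integer density. To our knowledge, however, no non-integer density has been determined for any finite family of posets. We determine one. For hypergraphs, the first irrational Turán densities were likewise found for finite families, by Baber and Talbot [1] and by Pikhurko [13].

Let $\mathcal T_K(M)$ be $\mathcal T(M)$ together with the full layers of sizes $k\pm2,\dots,k\pm(K+1)$. Let $\mathcal P_K$ be the finite family of posets that have at most $(2K+3)4^{K+1}$ elements and are contained in no $\mathcal T_K(M)$.

**Theorem 2.** *For every sufficiently large $K$, we have $\pi(\mathcal P_K)=2K+\tau$. This number is transcendental.*

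The proof also gives a sharp result on the diamond. An *$N$-window* at a set $X$ is an interval $[X\setminus R,\,X\cup C]$, where $R\subseteq X$, $C\cap X=\emptyset$ and $|R|=|C|=N$. It is *quaternary* for a family $\mathcal G$ if, for some $M$ with $k$ rows, an isomorphism onto an interval of column sets of $M$ takes $X$ to a $k$-set and takes every member of $\mathcal G$ in the window into $\mathcal T(M)$.

**Theorem 3.** *There are constants $N$ and $C_0$ with the following property. Let $\mathcal G$ be a diamond-free family in the three middle layers. Suppose that at most a fraction $\beta$ of the $N$-windows at $\lfloor n/2\rfloor$-sets are not quaternary. Then $|\mathcal G|\le(\tau+C_0\beta+o(1))\binom n{\lfloor n/2\rfloor}$.*

We do not prove that the diamond alone has density $\tau$. Theorem 3 is exact although it inspects only subcubes of bounded dimension, while $\tau$ depends on sets of every corank. A related extremal result is due to van der Pol, Walsh and Wigal [15], who obtained $\prod(1-q^{-i})$ as the limiting maximum density of bases in matroids with no $U_{2,q+2}$-minor. Our families need not come from a matroid. We imitate in them the Schubert cell decomposition of a Grassmannian, and we bound the cells by a known case of Sidorenko's inequality.

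## 2. Proof of Theorems 2 and 3

We use three lemmas, proved in Sections 3, 4 and 5.

The *Lubell function* of a family is $\Lambda(\mathcal A)=\sum_{S\in\mathcal A}\binom n{|S|}^{-1}$. We write $\int_{\mathcal A}f$ for the sum of $f$ with these weights.

A *marked chain* is a full chain with a distinguished set $S_0$, its *center*. The set $t$ steps above the center is $S_t$. Each marked chain has measure $1/n!$, so those centered in $\mathcal A$ have total measure $\Lambda(\mathcal A)$.

We call the elements of a set $X$ its *rows* and the other elements its *columns*. A *configuration* is a set $X$, weighted as above, with a bounded list of distinct random rows and columns. An *$s$-swap* exchanges $s$ random rows for $s$ random columns, and a *swap* is a $1$-swap. Reordering the elements of a chain, or moving its mark, preserves measure. We use this throughout.

All centers will have size $n/2+O(n^{2/3})$. Such sets have total measure $O(n^{2/3})$, so an error of $O(1/n)$ per set contributes $o(1)$. In particular, we may sample with or without replacement.

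A *shape* is an integer partition $\lambda$, with cells $(i,j)$ for $j\le\lambda_i$. Let $G$ be a bipartite graph between rows and columns. Then $t_\lambda(G)$ is the probability that independent random rows $r_i$ and columns $c_j$ have $r_ic_j\in G$ for every cell $(i,j)$.

**Lemma 4.** *If $G$ has edge density $\zeta$, then $t_\lambda(G)\ge\zeta^{|\lambda|}$.*

Given $\mathcal G$, let $\nu(X)$ be the expected number of members of $\mathcal G$ among $S_{-1},S_0,S_1$, given $S_0=X$. Call $(\mathcal G,\mathcal L)$ an *$(N,\beta)$-pair* if:

- $\mathcal G$ is diamond-free, the sets of $\mathcal L$ have size $n/2+O(n^{2/3})$, and $\Lambda(\mathcal L)\le2$;
- the swaps from $\mathcal L$ to its complement have measure at most $\beta$;
- the non-quaternary $N$-windows at sets of $\mathcal L$ have measure at most $\beta$.

**Lemma 5.** *There are constants $N\ge24$ and $C_0$ such that every $(N,\beta)$-pair satisfies $\int_{\mathcal L}(\nu-\tau)\le C_0\beta+o(1)$.*

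**Lemma 6.** *Fix $N\ge24$ and $\eta>0$, and let $K$ be large. Let $\mathcal F$ be $\mathcal P_K$-free, with all set sizes within $n^{2/3}$ of $n/2$. Then there are $\varepsilon\ge0$ and an $(N,\eta\varepsilon)$-pair $(\mathcal G,\mathcal L)$ such that*
$$\Lambda(\mathcal F)\le 2K+\tau+\int_{\mathcal L}(\nu-\tau)-\frac\varepsilon4+o(1).$$

Theorem 3 is Lemma 5 with $\mathcal L$ the middle layer.

The lower bound in Theorem 2 follows from Theorem 1, since $\mathcal T_K(M)$ is $\mathcal P_K$-free. For the upper bound, discard the $o\big(\binom n{\lfloor n/2\rfloor}\big)$ sets whose size is not within $n^{2/3}$ of $n/2$. Lemma 6 with $\eta=1/(4C_0)$, followed by Lemma 5, gives $\Lambda(\mathcal F)\le2K+\tau+o(1)$. Also $|\mathcal F|\le\Lambda(\mathcal F)\binom n{\lfloor n/2\rfloor}$.

Nesterenko [12] proved that, for $0<|q|<1$, at least three of $q$ and the Eisenstein series values $E_2(q),E_4(q),E_6(q)$ are algebraically independent. Hence $q\prod(1-q^i)^{24}=(E_4^3-E_6^2)/1728$ is transcendental at $q=1/4$, and so is $\tau$. $\square$

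## 3. Proof of Lemma 4

This is a known case of Sidorenko's inequality; see [4], and [10] for the method. Assume $\zeta>0$. Normalize entropy by subtracting the logarithm of the size of the ambient product set, so that $H\le0$.

Choose $r_1$ with probability proportional to its degree, and let the $c_j$ be independent uniform neighbors of $r_1$. Then
$$H(r_1,c_1,\dots,c_l)=lH(r_1,c_1)-(l-1)H(r_1)\ge l\log\zeta .$$
For $i\ge2$, let $r_i$ be a conditionally independent copy of $r_1$ given $c_1,\dots,c_{\lambda_i}$. Its conditional entropy is at least $H(r_1,c_1,\dots,c_{\lambda_i})\ge\lambda_i\log\zeta$. So the total entropy is at least $|\lambda|\log\zeta$. It is also at most $\log t_\lambda(G)$. $\square$

## 4. Proof of Lemma 5

We will choose constants $L$, $J$ and $N$ in that order. A further cutoff $L'$ tends to infinity after $n$. The letter $C$ denotes constants independent of all four, while $C'$ may depend on $L$ and $J$. We suppress $o(1)$ terms. Put $\delta=1/100$.

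For $X\notin\mathcal G$, join a row $r$ to a column $c$ in the graph $G_X$ when $X-r$, $X-r+c$ and $X+c$ all lie in $\mathcal G$. Let $\zeta(X)$ be its edge density. Let $\rho(X)$ be the probability that both $X-r$ and $X+c$ lie in $\mathcal G$.

In a quaternary window we identify sets with their images. The definition of $\mathcal T(M)$ gives the following.

- **(Q1)** If $G_X$ has an edge $rc$ in the window, then $X$ is a basis and $c\in\operatorname{span}(X-r)$.
- **(Q2)** If nonempty sets $R$ of rows and $R'$ of columns are completely joined in $G_X$, then $(X\setminus R)\cup R'$ has rank $k-|R|$.
- **(Q3)** A $k$-set of rank at most $k-2$ has no lower neighbor in $\mathcal G$.

A configuration at $X\in\mathcal L$ that uses at most $N$ rows and $N$ columns, and contradicts these facts, has measure at most $\beta$.

Set $\Delta=\int_{\mathcal L}(\tau-\nu)$. We must show that $\Delta\ge-C'\beta$. Let $h$ be the measure of the marked chains centered in $\mathcal L$ with $S_{-1},S_1\notin\mathcal G$. If $S_{-1},S_0,S_1\in\mathcal G$, then exchanging the two central elements gives a center $X\notin\mathcal G$ and an edge of $G_X$. Checking the eight membership patterns of $S_{-1},S_0,S_1$ therefore gives
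$$\Delta\ge\gamma\Lambda(\mathcal L)+h+\int_{\mathcal L\setminus\mathcal G}(1-\rho-\zeta)-\beta. \tag{1}$$

Call a swap between two nonmembers of $\mathcal G$ *supported* if their intersection and union lie in $\mathcal G$. The supported swaps at $X$ have density $\rho-\zeta$. From $\mathcal L\setminus\mathcal G$, repeatedly delete any set for which less than a fraction $\delta$ of the swaps are supported and lead to undeleted sets of $\mathcal L\setminus\mathcal G$. Let $\mathcal R$ be the deleted family and $\mathcal C$ what remains. Counting each swap when its first end is deleted gives
$$\int_{\mathcal R}(\rho-\zeta)\le2\delta\Lambda(\mathcal R)+\beta. \tag{2}$$
Every $X\in\mathcal C$ has at least a fraction $\delta$ of its swaps in $\mathcal C$, and at least a fraction $\delta$ of its lower neighbors in $\mathcal G$.

Let $\ell_\lambda$ be the tangent line to $z^{|\lambda|}$ at $z=1/4$. Define the *defect*
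$$\sigma=\Lambda(\mathcal R)+\int_{\mathcal C}(1-\rho)+\sum_{2\le|\lambda|\le20}\int_{\mathcal C}\big(t_\lambda(G_X)-\ell_\lambda(\zeta)\big).$$
Every term is nonnegative, by Lemma 4 and convexity.

Let $v_j$ be the density of the common neighborhood of $j\le10$ random rows, or of $j$ random columns. The first two moments of $v_j$ are densities of rectangular shapes. Expanding the square gives
$$\int_{\mathcal C}\mathbb E(v_j-4^{-j})^2\le\sigma. \tag{3}$$

For $X\in\mathcal C$, let $G_X^\circ$ consist of the edges of $G_X$ whose ends both have degree at most $0.3$, degrees being measured as fractions. Let $\zeta^\circ$ be its density. For $X\notin\mathcal C$, let $G_X^\circ$ be empty. By (3), $\int_{\mathcal C}(\zeta-\zeta^\circ)\le C\sigma$.

**Claim 7.** $\int_{\mathcal C}(\zeta-\frac14)\ge-11\sigma-C\beta$.

*Proof.* Let $\mathcal B=\{X\in\mathcal C:\zeta\ge1/100\}$. Let $s(X)$ be the fraction of the swaps of $X$ that lie in $\mathcal B$. Let $p(A)$ be the fraction of the upper neighbors of $A$ that lie in $\mathcal B$. Then $\int p^2=\int_{\mathcal B}s$.

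For $r\in A$, form a graph on $\{u:A+u\in\mathcal B\}$ by joining $u,u'$ when $A-r+u+u'\in\mathcal B$. Let $e(A,r)$ and $\kappa_5(A,r)$ be the probabilities that two, respectively five, random columns of $A$ form a clique in it. Viewed from $X=A+u$, the quantity $e$ counts two swaps into $\mathcal B$ with a common column. By Cauchy–Schwarz,
$$\int\mathbb E_r\,e\ge\int_{\mathcal B}s^2\ge\frac32\int_{\mathcal B}s-\frac9{16}\Lambda(\mathcal B).$$

A $5$-clique, together with $r$, gives six elements every pair of which completes $A-r$ to a member of $\mathcal B$. Sample a row and a column for each of these fifteen members. With probability at least $100^{-15}$, all are edges. In a quaternary window, (Q1) would then give six pairwise independent vectors in $\mathbb F_4^2$, which is impossible. Hence $\int\mathbb E_r\kappa_5\le C\beta$.

The Moon–Moser inequality [11] says that a graph of density $d\ge3/4$ has $K_5$-density at least $d(2d-1)(3d-2)(4d-3)$. So for $0<\xi<1/2$,
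$$e-\tfrac34p^2\le3\xi^{-3}\kappa_5+\xi p\,1_{p<1/2}.$$

The integral of $p\,1_{p<1/2}$ is the measure of the pairs $(X,r)$ with $X\in\mathcal B$ and $p(X-r)<1/2$. For such a pair, one of three things happens:

- $X-r\notin\mathcal G$;
- $r$ has degree above $0.3$;
- a fifth of the columns $u$ have $X+u\notin\mathcal G$ or $X-r+u\notin\mathcal G\cup\mathcal B$.

The two shapes of size two contribute at least $2(0.24)^2\Lambda(\mathcal C\setminus\mathcal B)$ to $\sigma$. With (3) and Markov's inequality, these pairs therefore have measure at most $C(\sigma+\beta)$. Taking $\xi$ small, we obtain $\int_{\mathcal B}(\frac34-s)\ge-0.1\sigma-C\beta$.

Finally,
$$\int_{\mathcal B}s\ge\int_{\mathcal B}(\rho-\zeta)-\Lambda(\mathcal R)-\Lambda(\mathcal C\setminus\mathcal B)-\beta.$$
It follows that
$$\int_{\mathcal C}\big(\zeta-\tfrac14\big)\ge-\int_{\mathcal C}(1-\rho)-\Lambda(\mathcal R)-\tfrac54\Lambda(\mathcal C\setminus\mathcal B)-0.1\sigma-C\beta .$$
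The first three terms are controlled by different parts of $\sigma$, and $\frac54/(2\cdot0.24^2)<10.9$. $\square$

We next build a substitute for corank that works beyond the size of a window.

A *block of order $i\ge2$* is a set $X\in\mathcal C$ with lists $R$ of $\lceil i/2\rceil$ rows and $R'$ of $\lfloor i/2\rfloor$ columns that are completely joined in $G_X^\circ$. Its *set* is $Z=(X\setminus R)\cup R'$. A block of order $1$ is $X\in\mathcal C$ with one row $r$ of degree at most $0.3$ such that $X-r\in\mathcal G$; its set is $X-r$. A block of order $0$ is a set $X\in\mathcal C$.

At order $i$, the word *neighbor* means upper neighbor if $i$ is odd, and lower neighbor if $i$ is even.

Put $\mathcal Z_0=\mathcal C$. For $i\ge1$, let $\mathcal Z_i$ consist of the sets with at least a fraction $1-\eta_i$ of their neighbors in $\mathcal Z_{i-1}$, excluding the sets of $\mathcal C$ when $i$ is even. Here $\eta_i=0.4$ for $i\le22$, and $\eta_i=\delta/10$ for $i>22$. All the thresholds exceed $1/2$. By induction, distinct $\mathcal Z_i$ of the same parity are disjoint.

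We will repeatedly use the following observation.

- **(E)** Suppose a connected pattern is required to lie in $G_X^\circ$. Once at least one of its vertices is exposed, each further vertex costs a factor of at most $0.3$.

**Claim 8.** *(a) The blocks of order $i$ whose set is not in $\mathcal Z_i$ have measure at most $C\,0.4^i(\sigma+\beta)$.*

*(b) Let $s\le2L$, and let $i\ge4L+4$ be even. The blocks of order $i$, together with an $s$-swap taking their set into $\mathcal C$, have measure at most $C'\,0.4^i(\sigma+\beta)$.*

*Proof.* We first describe a pivot. Let $X\in\mathcal C$ and $X-r\in\mathcal G$. Let $u$ be a column not adjacent to $r$ in $G_X$, and put $X'=X-r+u$. Outside measure $C(\sigma+\beta)$, we have
$$X'\in\mathcal C,\qquad rc\in G_X^\circ\Rightarrow uc\in G_{X'}^\circ,\qquad rc,r'c\in G^\circ_X\Rightarrow r'c\in G^\circ_{X'}, \tag{4}$$
where $r'$ and $c$ are a further random row and column.

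To see this, discard $X+u\notin\mathcal G$; then $X'\notin\mathcal G$. Discard $X'\notin\mathcal L$ and $X'\in\mathcal R$; then $X'\in\mathcal C$. Discard $X'+c\notin\mathcal G$ and $X'-r'\notin\mathcal G$. Now $uc\in G_{X'}$.

The set $Y=X'-r'+c$ has the lower neighbor $Y-u=X-r-r'+c$. This neighbor is not in $\mathcal G$, since it would form a diamond with $X-r+c$, $X-r'+c$ and $X+c$. So if $Y\notin\mathcal G$, then $Y\notin\mathcal L$, or $Y\in\mathcal R$, or $Y\in\mathcal C$ has a specified lower neighbor outside $\mathcal G$. Discard these events, and then the edges of $G_{X'}\setminus G_{X'}^\circ$. Each discarded event has measure at most $C(\sigma+\beta)$. This proves (4). The statement with rows and columns interchanged is proved in the same way.

Take a block of odd order $i$ and a neighbor $Z+u$ of its set. Suppose $u$ is not adjacent to some $r\in R$. If (4) holds for all $r'\in R-r$ and $c\in R'$, then $Z+u$ is the set of the block $(X',R-r,R')$ of order $i-1$. Moreover, $u$ is joined to all of $R'$ in $G^\circ_{X'}$. We call this a *successful pivot*. By (E), the failures of (4) have measure at most $Ci^2\,0.3^i(\sigma+\beta)$. For even $i$ we pivot on a column instead.

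Let $e_i$ be the measure in (a), so that $e_0=0$. For $i\le22$, pivot on the first row or column. At most a fraction $0.3$ of the choices of $u$ are adjacent to it. So if more than $0.4$ of the neighbors of $Z$ lie outside $\mathcal Z_{i-1}$, then a tenth of the choices give either a failure or a block counted by $e_{i-1}$.

Blocks of even order with $Z\in\mathcal C$ do not exist when $i=2$, as then $Z\in\mathcal G$. For $4\le i\le22$ they have measure at most $\beta/\delta$, by (Q2) and (Q3). Hence $e_i\le C(\sigma+\beta)$ for $i\le22$.

For larger $i$, consider functions $w_i$ on sets, with values in $[0,1]$, that have the following property. Whenever $\Gamma$ contains at least a fraction $1-\delta/20$ of the neighbors $Z'$ of $Z$,
$$w_i(Z)\le\frac{20}\delta\,\mathbb E\big[1_\Gamma(Z')\,w_{i-1}(Z')\big]. \tag{5}$$
Let $f_i$ be the integral of $w_i(Z)$ over the blocks of order $i$.

We now allow a pivot on any of the first ten rows or columns. By (3) and (E), the blocks in which these ten have common degree above $2\cdot4^{-10}$ have measure at most $C\,0.3^i\sigma$. By Markov's inequality, outside measure $Ci^2\,0.3^i(\sigma+\beta)$ the successful pivots form a set $\Gamma$ to which (5) applies.

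To reverse a successful pivot, we choose one of ten positions, and a common neighbor $u$ of at least ten vertices of the smaller block. Applying (3) and (E) once more gives
$$f_i\le\frac{20}\delta\cdot10\cdot2\cdot4^{-10}f_{i-1}+Ci^2\,0.3^i(\sigma+\beta)\le\frac{f_{i-1}}{10}+C\,0.35^i(\sigma+\beta). \tag{6}$$

For (a), let $w_i$ be the indicator of $Z\notin\mathcal Z_i$. Suppose that $i>22$ is even and that a fraction $1-\delta/10$ of the neighbors of $Z$ lie in $\mathcal Z_{i-1}$. Then all but about $\delta/5$ of the swaps of $Z$ lie in $\mathcal Z_{i-2}$, which is disjoint from $\mathcal C$. So $Z\notin\mathcal C$. Thus, for every $i>22$, a set outside $\mathcal Z_i$ has more than $\delta/10$ of its neighbors outside $\mathcal Z_{i-1}$. This is enough for (5), and (6) proves (a).

For (b), let $\mathcal C_1$ consist of the sets with at least $\delta/2$ of their upper neighbors in $\mathcal C$. Each set of $\mathcal C$ has at least $\delta/2-o(1)$ of its lower neighbors in $\mathcal C_1$. Let $w_i(Z)$ be the probability that an $s$-swap of $Z$ lies in $\mathcal C$ for even $i$, or in $\mathcal C_1$ for odd $i$. Performing the $s$-swap first and then choosing the neighbor verifies (5).

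At $i=4L+4$, the swapped set has rank at most $k-2$ in a quaternary window. So $f_i\le\beta/\delta$ by (Q3), and (6) proves (b). $\square$

**Claim 9.** *For every fixed $j_0$, the sets in $\bigcup_{j\le j_0}\mathcal Z_{2j}\setminus\mathcal L$ have measure at most $C\beta$, with $C$ independent of $j_0$.*

*Proof.* Put $m_j=\Lambda(\mathcal Z_{2j}\setminus\mathcal L)$, so that $m_0=0$. Let $\partial_j$ be the measure of the swaps from $\mathcal Z_{2j}\setminus\mathcal L$ into $\mathcal L$. Then $\sum\partial_j\le\beta$.

A set of $\mathcal Z_{2j}$ has more than a third of its swaps in $\mathcal Z_{2j-2}$, and more than $0.99$ of them when $j\ge12$. Counting the swaps between consecutive families gives $m_j\le3m_{j-1}+3\partial_j$ for all $j$, and $m_j\le\frac12m_{j-1}+3\partial_j$ for $j\ge13$. Summing proves the claim. $\square$

We can now construct the cells. Order the rows and columns of $X$ at random as $r_1,r_2,\dots$ and $c_1,c_2,\dots$. Given a shape $\lambda$, shuffle the sequences $\dots,r_2,r_1$ and $c_1,c_2,\dots$ so that $c_j$ precedes $r_i$ exactly when $(i,j)\in\lambda$. Mark the initial segment of size $|X|$. For fixed $\lambda$, this map to marked chains is injective and preserves measure.

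The center is
$$X\setminus\{r_1,\dots,r_j\}\cup\{c_1,\dots,c_j\},$$
where $j=\operatorname{dur}(\lambda)$ is the side of the largest square in $\lambda$.

Write $\|\lambda\|$ for the number of rows plus the number of columns of $\lambda$. At most $2^s$ shapes have $\|\lambda\|=s$. Let $\mathcal H$ be the set of shapes that contain the cells $(1,2)$ and $(2,1)$ but not $(2,3)$. Put $u(\lambda)=\gamma+1_{\mathcal H}(\lambda)$.

**Claim 10.** *If $L$, $J$ and $N$ are large enough, then for every $L'>L$,*
$$\begin{aligned}\gamma\Lambda(\mathcal L)+h\ge{}&\sum_{|\lambda|\le L}u(\lambda)\int_{\mathcal C}t_\lambda(G_X)+\sum_{L<|\lambda|\le L'}u(\lambda)\int_{\mathcal C}t_\lambda(G_X^\circ)\\&+\int_{\mathcal R}(\zeta^3+2\zeta^4)-\frac\sigma{200}-C'\beta .\end{aligned}$$

*Proof.* We use three kinds of cell, each a set of marked chains produced by the shuffle.

- A *small cell* has $|\lambda|\le L$ and $X\in\mathcal C$, with the edges prescribed by $\lambda$ in $G_X$. This includes $\lambda=\emptyset$.
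- A *large cell* has $L<|\lambda|\le L'$ and $X\in\mathcal C$, with those edges in $G_X^\circ$.
- An *extra cell* has $X\in\mathcal R$ and $\lambda$ one of the partitions $(2,1)$, $(3,1)$, $(2,1,1)$, with those edges in $G_X$.

The extra cells have shapes in $\mathcal H$. By Lemma 4, their measures sum to at least $\int_{\mathcal R}(\zeta^3+2\zeta^4)$.

We bound $\Lambda(\mathcal L)$ using the small and large cells. We bound $h$ using all the cells with shape in $\mathcal H$. For such a shape, (Q2) shows that in a quaternary window $S_{-1}$ is dependent and $S_1$ has rank $k-1$. So neither lies in $\mathcal G$. The exceptions have total measure at most $C'\beta$, where (E) is used to sum over the large shapes. It remains to control overlaps, and centers outside $\mathcal L$.

*Two large cells.* Let $j=\operatorname{dur}(\lambda)$. The center $Z$ is the set of a block of order $2j$.

Read the chain backwards from the center until $c_j$ is reached. Each element passed is a row whose removal from $Z$ gives the set of a block of order $2j+1$. Removing $c_j$ gives order $2j-1$. Next read forwards from the center until $r_j$ is reached. Each element passed is a column whose addition to $Z-c_j$ gives order $2j$. Adding $r_j$ gives order $2j-2$. Resume both readings from $Z-c_j+r_j$, and continue down to order $0$.

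This inspects at most $\|\lambda\|+1$ blocks. Remove the chain from the cell unless the set of every inspected block of order $i$ lies in $\mathcal Z_i$. By Claim 8(a) and (E), the total measure removed is at most
$$C(\sigma+\beta)\sum_{|\lambda|>L}(\|\lambda\|+1)\,0.4^{\|\lambda\|}.$$
The sum tends to zero as $L$ grows.

The families $\mathcal Z_i$ of equal parity are disjoint. So a remaining chain determines $j$, then the positions of $c_j,r_j,\dots,c_1,r_1$, and hence $\lambda$. The remaining large cells are therefore disjoint.

By Claim 9, their chains with center outside $\mathcal L$ have measure at most $C\beta$. For the other cells this measure is at most $C'\beta$, since the center is an $s$-swap of $X$ with $s\le L$.

*Two cells, not both large, with $\operatorname{dur}\le J$.* Suppose a marked chain arises from both $(X,\lambda)$ and $(X',\lambda')$, in distinct cells. The chain and $X$ determine $\lambda$, so $X\ne X'$. The difference $X\triangle X'$ has bounded size, and its positions are determined by the two shapes.

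Suppose both shapes are nonempty. In a quaternary window containing $X\triangle X'$ and one edge of each graph, both sets are bases. By symmetry, assume the first element $c$ of $X\triangle X'$ along the chain lies in $X'$. It precedes every element of $X\setminus X'$, so it is joined to all of them in $G_X$. By (Q1), $c\in\operatorname{span}(X\cap X')$. This contradicts the independence of $X'$.

If $\lambda'=\emptyset$, then $X'\in\mathcal C$ is the center. This is impossible when $\operatorname{dur}(\lambda)=1$, because the center is then in $\mathcal G$. Otherwise it contradicts (Q2) and (Q3) with probability at least $\delta$.

Summing with (E), all these overlaps have measure at most $C'\beta$.

*A small cell and a large cell with $j=\operatorname{dur}(\lambda)>J$.* Let the small cell come from $X'\in\mathcal C$. This set differs from the center in at most $L$ rows and $L$ columns. So it is an $s$-swap, with $s\le2L$, of the set of a sub-block of order $2(j-L)$ of the large configuration. The indices involved are determined by the two shapes.

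Take $J\ge3L+2$. By Claim 8(b) and (E), these overlaps have total measure at most
$$C_L(\sigma+\beta)\sum_{\|\lambda\|>2J}0.4^{\|\lambda\|},$$
where $C_L$ depends only on $L$. The coefficient tends to zero as $J$ grows.

The extra cells need only be compared with shapes in $\mathcal H$, which have $\operatorname{dur}\le2$. So all cases are covered. Choose $L$, then $J$, and then $N$ large enough for every window used. $\square$

We now combine these estimates. For $0\le\zeta\le1$ we have $1-2\zeta+\zeta^3+2\zeta^4\ge1/5$. Indeed, the tangent at $1/2$ proves this for $\zeta\le0.7$, and the function increases afterwards. So by (2), the terms over $\mathcal R$ in (1) and Claim 10 contribute at least $0.18\Lambda(\mathcal R)-\beta$.

For large shapes, Lemma 4 gives
$$t_\lambda(G_X^\circ)\ge\ell_\lambda(\zeta)-|\lambda|4^{1-|\lambda|}(\zeta-\zeta^\circ).$$
For large $L$, the last terms cost at most $\sigma/200$ in total.

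Define
$$\Psi(z)=\sum_\lambda u(\lambda)z^{|\lambda|}-z=\frac{\gamma}{\prod_{i\ge1}(1-z^i)}+\frac{z^2}{(1-z)^2(1-z^2)}-\frac z{1-z}.$$
Here the shapes with $\lambda_1\ge2\ge\lambda_2$ have generating function $z^2/((1-z)^2(1-z^2))$, and $\mathcal H$ is obtained by removing those with one row. Direct calculation gives
$$\Psi(\tfrac14)=0,\qquad \Psi'(\tfrac14)=\frac{29}{135}\sum_{i\ge1}\frac{i\,4^{1-i}}{1-4^{-i}}-\frac{304}{675}.$$
The sum lies between $2.14$ and $2.15$. So $0<\Psi'(1/4)<0.012$.

Insert Claim 10 into (1). Write each $t_\lambda(G_X)$ as $\ell_\lambda(\zeta)$ plus its nonnegative excess, and let $L'\to\infty$. Every part of $\sigma$ appears with coefficient at least $\gamma$. By Claim 7,
$$\Delta\ge\Big(\gamma-\frac1{100}\Big)\sigma+\Psi'(\tfrac14)\int_{\mathcal C}\big(\zeta-\tfrac14\big)-C'\beta\ge(\gamma-0.01-0.132)\sigma-C'\beta .$$
Since $\gamma>0.147$, Lemma 5 follows. $\square$

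## 5. Proof of Lemma 6

The *height* of a member of $\mathcal F$ is the largest number of members in a chain strictly below it. Its *depth* is defined in the same way from above. No chain in $\mathcal F$ has more than $2K+3$ members.

Take any $4^{K+1}$ or fewer members, together with a longest chain through each. This poset is contained in some $\mathcal T_K(M)$, say by a map $\phi$. The *level* $\operatorname{lv}(S)=|\phi(S)|-k$ of each chosen member satisfies
$$\operatorname{height}(S)-K-1\le\operatorname{lv}(S)\le K+1-\operatorname{depth}(S). \tag{7}$$

For $2\le j\le K+1$, let $\mathcal U_j$ consist of the members of depth $K+1-j$. Let $\mathcal U_{-j}$ consist of those of height $K+1-j$ and depth at least $K$. These are $2K$ disjoint antichains.

Let $\mathcal G$ be the rest of $\mathcal F$. By (7), its members have level $-1$, $0$ or $1$ in every such embedding. So $\mathcal G$ is diamond-free.

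Put $\varepsilon_j=1-\Lambda(\mathcal U_j)$ and $\varepsilon=\sum\varepsilon_j$. Let $D$ be the number of these antichains that a random full chain misses. Then $\mathbb ED=\varepsilon$, and
$$\Lambda(\mathcal F)=2K-\varepsilon+\Lambda(\mathcal G). \tag{8}$$

We choose large constants $A$ and $m$ depending on $N$ and $\eta$, and then a large constant $\Theta\ge1$. Take $3m$ successive intervals of integers, each with $\sum1/j\ge\Theta$. Let each begin at least $100N$ times as far out as the preceding one ends, and let the first begin beyond $100N$. Let $K$ exceed them all.

Group the intervals into $m$ successive triples. For some triple, the sum of $\varepsilon_j+\varepsilon_{-j}$ over its whole span is at most $\varepsilon/m$. Let $I$ be its middle interval. Averaging with weights $1/j$, we find $d$ in its first interval and $d'$ in its third such that
$$\beta_0:=d(\varepsilon_d+\varepsilon_{-d})+d'(\varepsilon_{d'}+\varepsilon_{-d'})+\sum_{d\le|j|\le d'}\varepsilon_j\le\frac{3\varepsilon}m .$$

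A marked chain is *aligned* if $S_j\in\mathcal U_j$ whenever $d\le|j|\le d'$. A full chain is aligned for at most one mark. Alignment is unaffected by permuting the $2N$ central elements.

**Claim 11.** *The full chains that contain three members of $\mathcal G$ and have no aligned mark have measure at most $\varepsilon/2+o(1)$.*

*Proof.* Fix the lowest and highest of the three members, and the parts of the chain outside their interval. This fixes $D$, since every member of $\mathcal F$ in that interval lies in $\mathcal G$. There is only one member strictly inside, and the chain meets it with probability at most $1/2$. So the chains with $D\ge1$ contribute at most $\varepsilon/2$.

If $D=0$, the chain has $2K+3$ members, and it is aligned if they are consecutive. Let $\mathcal F_j$ consist of the members that lie on some chain of $2K+3$ members and have height $K+1+j$. By (7), they must embed at level $j$. Thus two members of $\mathcal F_j$ cannot both lie below two members of $\mathcal F_{j+1}$.

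Suppose a chain meets $\mathcal F_j$ and $\mathcal F_{j+1}$ at nonconsecutive positions. Let $S$ be the set just before the member of $\mathcal F_{j+1}$. Then $S$ has only one member of $\mathcal F_j$ below it, or only one upper neighbor in $\mathcal F_{j+1}$. In either case the event has probability $O(1/n)$ given $S$. Its total measure is $o(1)$. $\square$

**Claim 12.** *Let $\alpha$ be the conditional probability of alignment given $S_0$, or given $(S_{-d'},S_t,S_{d'})$ for some $|t|\le N$. In either case, $\int\alpha(1-\alpha)\le4\beta_0$.*

*Proof.* Suppose a swap takes $S\in\mathcal U_j$ to $S'\notin\mathcal U_j$. Every chain through $S\cap S'$, $S'$ and $S\cup S'$ misses $\mathcal U_j$. On one chain this can happen at no more than two positions, because $\mathcal U_j$ is an antichain. So such swaps have measure at most $2\varepsilon_j$. The $s$-swaps that leave $\mathcal U_j$ then have measure at most $2s\varepsilon_j$.

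The integral in the claim is the measure of the pairs of conditionally independent marked chains of which only the first is aligned. For $j\in\{\pm d,\pm d'\}$, their sets at position $j$ differ by at most $2|j|$ swaps. So the second chain fails at that position with measure at most $4|j|\varepsilon_j$.

If it succeeds at all four positions, then it determines its own mark, and it misses some $\mathcal U_j$ with $d<|j|<d'$. Adding these bounds proves the claim. $\square$

Let $\mathcal L$ consist of the sets $X$ for which alignment has probability at least $1/2$ given $S_0=X$. Then $\Lambda(\mathcal L)\le2$. By Claim 12, the events "aligned" and "$S_0\in\mathcal L$" differ by measure at most $8\beta_0$. Hence the swaps leaving $\mathcal L$ have measure at most $16\beta_0$.

The *frame* of an aligned chain consists of the cube $Q=[S_{-d'},S_{d'}]$ and the window $[S_{-N},S_N]$. Call the frame *typical* if, for every $V$ in the window, a random marked chain through $S_{-d'}$, $V$ and $S_{d'}$, with its center at the original size, satisfies
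$$\Pr(\text{not aligned})\le4^{-N}/8\qquad\text{and}\qquad\mathbb ED\le A.$$
By Claim 12 and Markov's inequality, the aligned chains with atypical frame have measure at most
$$\beta_1:=4^N\big(32\cdot4^N\beta_0+\varepsilon/A\big).$$

We will show that typical frames have quaternary windows. This requires a rigidity statement.

**Claim 13.** *Let $P$ and $J_0$ be disjoint sets, and let $2\le g\le|P|-2$. Let $\mathcal S$ consist of the sets $W\subseteq P\cup J_0$ of size $|J_0|+g$ or $|J_0|+g+1$ that omit at most one element of $J_0$. Suppose an order-preserving injection takes these two layers into two consecutive layers of a Boolean lattice. Then it has the form $W\mapsto B'\cup\iota(W)$, where $\iota$ is injective and its image avoids $B'$.*

*Proof.* The *direction* of a covering pair is the element added. In a $6$-cycle within two consecutive layers, opposite edges have the same direction.

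Any two edges of $\mathcal S$ with the same direction are linked by a sequence of such cycles. For a direction in $P$, first restore a missing element of $J_0$ by exchanging it for an element of $P$, and then exchange elements of $P$ one at a time. For a direction in $J_0$, only exchanges in $P$ are needed.

So each direction $x$ has a single image direction $\iota(x)$. Any two directions occur on edges with a common end, so $\iota$ is injective. Since $\mathcal S$ is connected, the map is $W\mapsto B'\triangle\iota(W)$ for some $B'$. It preserves order, so $B'$ avoids the image of $\iota$. $\square$

**Claim 14.** *The window of a typical frame is quaternary for $\mathcal G$.*

*Proof.* Embed $\mathcal F\cap Q$ by a map $\phi$ satisfying (7). Write the window as $[B,B\cup E]$, where $|E|=2N$.

Consider a marked chain through the two ends of $Q$. Call $j\in[d,d')$ *bad* if at least one of $S_j\in\mathcal U_j$ and $S_{j+1}\in\mathcal U_{j+1}$ holds, unless both hold and $\operatorname{lv}(S_{j+1})=\operatorname{lv}(S_j)+1$. We show that there are at most $3D+5$ bad indices.

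The indices $j\in[d,d']$ with $S_j\in\mathcal U_j$ form at most $D+1$ runs, since an antichain is missed between any two runs. Their ends account for at most $2D+2$ bad indices.

Let $a$ be the first index in these runs. Suppose the chain misses $D_1$ of the antichains $\mathcal U_i$ with $i<a$, and $D_2$ of those with $a<i<d'$. Then (7) gives $\operatorname{lv}(S_a)\ge a-3-D_1$ and $\operatorname{lv}(S_{d'})\le d'$. At least $d'-a-D_2$ members follow $S_a$, up to and including $S_{d'}$. So at most $D+3$ steps between members raise the level by more than one. This proves the bound.

By typicality and averaging, some $j\in I$ satisfies
$$\sum_{V}\Pr(j\text{ is bad}\mid Q,V)\le\frac{4^N(3A+5)}{j\Theta}, \tag{9}$$
where $V$ runs over the window.

Choose disjoint random sets $P,J_0\subseteq S_{d'}\setminus(B\cup E)$ with $|P|=2N+6$ and $|J_0|=j-N-2$. Let $\mathcal S$ consist of the sets $B\cup W$ at positions $j$ and $j+1$, where $W\subseteq E\cup P\cup J_0$ omits at most one element of $J_0$. For $V=B\cup Y$ in the window, let $\mathcal S_V$ be the part of $\mathcal S$ with $W\cap E=Y$. Each $\mathcal S_V$ is connected and has $O_N(j)$ covering pairs.

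Each such pair is distributed as $(S_j,S_{j+1})$ on a random chain in $Q$ through $V$, conditioned on $S_{j+1}\cap E=Y$. This condition has probability at least $1/2$, because $d'\ge100Nj$. By (9), for large $\Theta$ the probability that any pair in any $\mathcal S_V$ is bad is at most $1/4$.

Also designate one set at position $j$ in each $\mathcal S_V$. By typicality, the probability that some designated set is outside $\mathcal U_j$ is at most $1/4$.

Fix $P$ and $J_0$ avoiding both events. By connectivity, $\mathcal S\subseteq\mathcal F$. Moreover, $\phi$ takes the two layers of each $\mathcal S_V$ to levels $j-a_V$ and $j+1-a_V$, where $a_V\ge0$ by (7).

If $V$ is at position $t$, Claim 13 shows that the intersection of the images of $\mathcal S_V$ has size $k+t-a_V$. The same argument below the window gives a family of subsets of $V$ whose images have a union of size $k+t+b_V$, with $b_V\ge0$. Every set of this lower family lies below every set of $\mathcal S_V$. So the union is contained in the intersection, which forces $a_V=b_V=0$. If $V\in\mathcal F$, then $\phi(V)$ lies between the union and the intersection, and equals both.

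Thus all of $\mathcal S$ is mapped into levels $j$ and $j+1$. Claim 13, applied with $E\cup P$ in place of $P$, gives $\phi(B\cup W)=B'\cup\iota(W)$ on $\mathcal S$, with $|B'|=k-N$. Intersecting over $\mathcal S_V$ shows that
$$\phi(B\cup Y)=B'\cup\iota(Y)$$
for every member $B\cup Y$ of $\mathcal F$ in the window. By (7), the members of $\mathcal G$ are mapped into $\mathcal T(M)$. $\square$

It follows that $(\mathcal G,\mathcal L)$ is an $(N,16\beta_0+\beta_1)$-pair.

An aligned chain with typical frame has no member of $\mathcal G$ at a position $t$ with $2\le|t|\le N$. If an aligned chain has one at a position with $|t|>N$, then $D\ge N$. Indeed, for $t>0$ the $d-1$ antichains $\mathcal U_2,\dots,\mathcal U_d$ can be met only at the $d-t$ positions in $(t,d]$, and the case $t<0$ is symmetric. Such chains have measure at most $\varepsilon/N$.

Every chain has at most three members of $\mathcal G$. Using Claim 11 for the chains with no aligned mark, we obtain
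$$\Lambda(\mathcal G)-\tau\le\frac\varepsilon2+\int_{\mathcal L}(\nu-\tau)+24\beta_0+3\beta_1+\frac{3\varepsilon}N+o(1).$$
Choose $A$ and $m$ so that $24\beta_0+3\beta_1\le\min(\eta,1/8)\,\varepsilon$. Since $N\ge24$, equation (8) now gives Lemma 6. $\square$

## 6. Concluding remarks

Theorem 2 concerns a large finite family of posets. We do not know whether a single poset can have irrational density.

The natural candidate is the diamond, and we conjecture that its density is $\tau$. By Theorem 3, a three-layer family that exceeds $\tau$ by a constant must have a positive proportion of non-quaternary windows of one fixed dimension. To settle the three-layer problem by this method, one would need to remove the term $C_0\beta$, by showing that such windows cost at least as much as they gain.

## References

1. R. Baber and J. Talbot, New Turán densities for 3-graphs, *Electron. J. Combin.* 19(2) (2012), P22.
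2. J. Balogh, P. Hu, B. Lidický and H. Liu, Upper bounds on the size of 4- and 6-cycle-free subgraphs of the hypercube, *European J. Combin.* 35 (2014).
3. B. Bukh, Set families with a forbidden subposet, *Electron. J. Combin.* 16 (2009), R142.
4. D. Conlon, J. Fox and B. Sudakov, An approximate version of Sidorenko's conjecture, *Geom. Funct. Anal.* 20 (2010).
5. D. Ellis, M.-R. Ivan and I. Leader, Turán densities for daisies and hypercubes, *Bull. Lond. Math. Soc.* 56 (2024).
6. J. R. Griggs, W.-T. Li and L. Lu, Diamond-free families, arXiv:1010.5311.
7. J. R. Griggs and L. Lu, On families of subsets with a forbidden subposet, arXiv:0807.3702.
8. D. Grósz, A. Methuku and C. Tompkins, An upper bound on the size of diamond-free families of sets, arXiv:1601.06332.
9. L. Kramer, R. R. Martin and M. Young, On diamond-free subposets of the Boolean lattice, arXiv:1205.1501.
10. J. L. X. Li and B. Szegedy, On the logarithmic calculus and Sidorenko's conjecture, arXiv:1107.1153.
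11. J. W. Moon and L. Moser, On a problem of Turán, *Magyar Tud. Akad. Mat. Kutató Int. Közl.* 7 (1962).
12. Yu. V. Nesterenko, Modular functions and transcendence questions, *Sb. Math.* 187 (1996).
13. O. Pikhurko, On possible Turán densities, *Israel J. Math.* 201 (2014).
14. C. Tompkins, An improved lower bound for diamond-free families, arXiv:2607.09497.
15. J. van der Pol, Z. Walsh and M. C. Wigal, Turán densities for matroid basis hypergraphs, arXiv:2502.03673.
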